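\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed,hyperref}
\usepackage[a4paper,total={7in,10in}]{geometry}

\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\bf The 't Hooft component of quark interactions\\ from vacuum polarization, to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from the one loop quark determinant with gluon-dressed background currents, the $U_A(1)$ breaking sixth order quark interactions are obtained for arbitrary quark masses and momentum transfers. The part that preserves $SU(N_f)_L\times SU(N_f)_R$, as the axial anomaly does, is then isolated. For every $N_f\geq 2$ it starts at order $2N_f$ in the quark fields, as a 't Hooft determinant with an exactly calculable form factor. For constant scalar and pseudoscalar currents it is summed to all orders in closed form, for any gluon propagator. The sum is linear in the determinant: all higher powers have vanishing coefficients. For three flavors and a non-negative gluon dressing, the determinant carries at most $1/15$ of the squared norm of the local sixth order scalar-pseudoscalar couplings, and this bound is sharp. The sixth order couplings with vector or axial currents have no such component. Consequences for the Nambu-Jona-Lasinio model, for high temperatures and for meson mixing are derived.
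\end{abstract}

\section{Introduction}

The axial anomaly breaks $U_A(1)$ and leaves the chiral group $SU(N_f)_L\times SU(N_f)_R$ intact. It accounts for the absence of a light isoscalar partner of the pion \cite{weinberg,thooft,witten}. In the Nambu-Jona-Lasinio (NJL) model it is represented by the determinantal interaction of Kobayashi, Maskawa and 't Hooft \cite{KM,thooft,RKH}. Chiral symmetry also allows higher powers of the determinant. They arise from configurations of higher topological charge \cite{PR}, and the quadratic term can change the order of the chiral transition \cite{columbia}. It is therefore of interest to know which of these operators a given mechanism produces, and with what strength.

Vacuum polarization has been proposed as one such mechanism. Sixth order quark interactions were obtained from the quark determinant in Refs.~\cite{PB14,B16}. Braghin \cite{B24}, whose model is adopted here, extended them to scalar, pseudoscalar, vector and axial currents, for zero momentum transfer and large, mostly degenerate, quark masses. In that work all these interactions are regarded as $U_A(1)$ breaking, and the scalar-pseudoscalar ones are identified in shape with the 't Hooft interaction for $N_f=3$, though not for other $N_f$. Later works apply polarization-induced couplings to flavor mixing and to parton distributions \cite{B25,BH26}. However, the quark masses in the loop break chiral symmetry as well as $U_A(1)$. These works do not separate the two effects, and they stop at a low order in the currents.

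In the present work the separation is made exactly. The main result, Eqs.~\eqref{main} and \eqref{K}, is a closed expression for the chirally invariant, $U_A(1)$ breaking interaction at all orders in constant scalar and pseudoscalar currents. It holds for any $N_f\geq2$, any quark masses and any gluon propagator. It shows that a 't Hooft term is generated for every $N_f$ and that higher powers of the determinant are never generated.

The calculation rests on a group integral, Eq.~\eqref{identity}, which is evaluated by a character expansion. Fyodorov and Khoruzhenko used this technique for $U(N)$ averages of powers of related determinants \cite{FK}. When both matrices in Eq.~\eqref{identity} are multiples of the identity, it follows from the eigenphase density of $SU(N)$, conjectured by Hanada and Watanabe and proved by Nishigaki \cite{nishigaki}. The formula for general matrices appears to be new.

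Section~\ref{sec:six} gives the sixth order interactions with their full momentum dependence and extracts their chirally invariant part. The sum to all orders is derived in Section~\ref{sec:all}. Section~\ref{sec:cons} contains the bound on the weight of the determinant, the NJL limit and the high temperature behavior. Meson fields are discussed in Section~\ref{sec:mesons}, and a summary closes the paper.

\section{Sixth order quark interactions for arbitrary masses and momenta}
\label{sec:six}

After a Fierz transformation of dressed one gluon exchange, the one loop background field method gives the determinant of Ref.~\cite{B24}. In Euclidean space, with $N\equiv N_f\geq2$ and $P_{R,L}=(1\pm\gamma_5)/2$, it reads
\begin{equation}\label{det}
\Gamma=N_c\,\Tr\ln\left(S_0^{-1}+B\right),\qquad
B=\Sigma P_R+\Sigma^\dagger P_L+i\gamma_\mu\left(v^R_\mu P_R+v^L_\mu P_L\right).
\end{equation}
The Euclidean action is $-\Gamma$, so the density of $\Gamma$ is the interaction Lagrangian $\mathcal L$. The quark propagator is
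\begin{equation}
S_0=(i\slashed k+M)^{-1}=W-i\slashed k\,\Delta,\qquad
\Delta=\frac{1}{k^2+M^2},\qquad W=M\Delta .
\end{equation}
The masses $M=\mathrm{diag}(M_f)$ are non-negative and may depend on $k^2$. The diagonal entries of $W$ are called $w_f(k)$.

The flavor matrices $\Sigma$ and $v^{R,L}_\mu$ are the background currents dressed by the gluon propagator, with $v^{R,L}$ built from $J_V\pm J_A$. In general they are kernels, such as $\Sigma(k,k')$, and the currents are treated as commuting variables. For constant currents $\Sigma$ is diagonal in momentum:
\begin{equation}\label{dress}
\Sigma=-r(k)\,\J,\qquad \J=\lambda_i\,(J_S^i+iJ_{PS}^i),\qquad
\J_{ab}=2\,\bpsi_b(1-\gamma_5)\psi_a .
\end{equation}
Here $\tr\,\lambda_i\lambda_j=2\delta_{ij}$ with $i,j=0,\dots,N^2-1$. The dressing is $r=\frac49 g^2(3R_T+R_L)$, where $R_T$ and $R_L$ are the transverse and longitudinal parts of the gluon propagator. Attraction corresponds to $r>0$, and the NJL interaction $\frac{G_0}{2}(J_S^2+J_{PS}^2)$ corresponds to $r=G_0$. The notation $\int_k=\int d^4k/(2\pi)^4$ is used. The projections below are performed at fixed loop momenta, so they are compatible with any flavor independent momentum cutoff.

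A global $U_A(1)$ rotation of the background quarks multiplies $\Sigma$ by a phase and leaves $v^{R,L}$ unchanged. A term therefore breaks $U_A(1)$ precisely when its axial charge $q$, the number of factors $\Sigma$ minus the number of factors $\Sigma^\dagger$, is non-zero. The terms of sixth order in the quark fields are
\[
\frac{N_c}{3}\Tr(S_0B)^3=\sum_{q=-3}^{3}\Gamma_q .
\]
The Dirac traces follow from $P_RS_0P_R=WP_R$, from $P_RS_0P_L=-i\Delta\slashed kP_L$, and from the same relations with $R\leftrightarrow L$. They give
\begin{align}
\Gamma_3&=\frac{2N_c}{3}\,\Tr\,(W\Sigma)^3,\label{G3}\\
\Gamma_2&=2N_c\,\Tr\left[\Sigma W\Sigma\left(Wv^L_\mu k_\mu\Delta+\Delta k_\mu v^R_\mu W\right)\right],\label{G2}\\
\Gamma_1&=2N_c\,\Tr\Big\{\Sigma\Big[-W\Sigma\,\Delta k_\mu\Sigma^\dagger k_\mu\Delta-Wv^L_\mu Wv^R_\mu W
+\tau_{\alpha\mu\beta\nu}\,\Delta k_\alpha v^R_\mu\,\Delta k_\beta v^R_\nu W\nonumber\\
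&\hspace{2.7cm}+\tau_{\mu\alpha\nu\beta}\,Wv^L_\mu k_\alpha\Delta\,v^L_\nu k_\beta\Delta
+\tau_{\alpha\mu\nu\beta}\,\Delta k_\alpha v^R_\mu Wv^L_\nu k_\beta\Delta\Big]\Big\},\label{G1}
\end{align}
where $\tau_{\alpha\beta\mu\nu}=\frac12\tr_D(P_R\gamma_\alpha\gamma_\beta\gamma_\mu\gamma_\nu)$. In these equations $k_\mu$ is the momentum operator and $\Tr$ runs over flavor and momentum. The terms $\Gamma_{-q}$ follow from $\Sigma\leftrightarrow\Sigma^\dagger$ and $R\leftrightarrow L$, including in $\tau$. No derivative expansion has been made.

Each $\Gamma_q$ contains at least $|q|$ factors of $W$, so its integrand vanishes for $M=0$ when $q\neq0$. The remaining terms, of the types $\Sigma\Sigma^\dagger v$ and $vvv$, have $q=0$. In particular the couplings of three vector or axial currents, listed as $U_A(1)$ breaking in Ref.~\cite{B24}, are invariant under global $U_A(1)$ rotations for all masses and momenta.

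For constant currents, the scalar-pseudoscalar part of Eqs.~\eqref{G3} and \eqref{G1} is
\begin{equation}\label{L6}
\mathcal L_{6}=-2N_c\int_k r^3\left[\tfrac13\tr(W\J)^3-k^2\,\tr(W\J\Delta\J^\dagger\Delta\J)\right]+\mathrm{h.c.}
\end{equation}
For degenerate masses this has the form used in Ref.~\cite{B24}, namely $G_{sb,s}\tr J_S^3-3G_{sb,ps}\tr J_SJ_{PS}^2$ with $J_S=\lambda_iJ_S^i$ and $J_{PS}=\lambda_iJ_{PS}^i$. In the present conventions
\begin{equation}\label{Gs}
G_{sb,s}=\frac{4N_c}{3}\int_k r^3M(3k^2-M^2)\Delta^3,\qquad
G_{sb,ps}=-\frac{4N_c}{3}\int_k r^3M\Delta^2 .
\end{equation}
For constant $r$, the first integrand is the one found in Ref.~\cite{PB14}.

\subsection{The chirally invariant component}

At each order, an interaction splits uniquely into a singlet of $SU(N)_L\times SU(N)_R$ and a sum of non-trivial multiplets. The singlet is the average over chiral rotations of the currents, at fixed $M$:
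\begin{equation}\label{proj}
\PP\,\Gamma=\int_{SU(N)}dU\int_{SU(N)}dV\;\Gamma\left[U\Sigma V,\;Uv^LU^\dagger,\;V^\dagger v^RV\right].
\end{equation}
All group measures are normalized to one. Only the $q\neq0$ part of $\PP\,\Gamma$ has the symmetry of the anomaly.

The element $U=e^{2\pi i/N}$, $V=1$ multiplies a term of charge $q$ by $e^{2\pi iq/N}$. Hence $\PP$ annihilates the term unless $q=QN$ with integer $Q$. With at most $N$ currents, the only terms with $Q\neq0$ are
\[
\frac{2N_c(-1)^{N-1}}{N}\,\Tr(W\Sigma)^N
\]
and its conjugate. For $N=3$ this excludes every sixth order coupling that contains a vector or axial current. The scalar-vector-vector and scalar-axial-axial couplings of Ref.~\cite{B24} thus have no component with the symmetry of the anomaly.

To project the surviving term, define the mixed discriminant
\[
\mathcal D(A_1,\dots,A_N)=\frac1{N!}\,\epsilon_{a_1\dots a_N}\epsilon_{b_1\dots b_N}\prod_{j}(A_j)_{a_jb_j},
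\qquad \mathcal D(A,\dots,A)=\det A .
\]
It is used for anomalous meson couplings under the name polydeterminant \cite{poly}. The standard integral $\int dU\prod_jU_{a_jb_j}=\epsilon_{a_1\dots a_N}\epsilon_{b_1\dots b_N}/N!$ gives
\[
\int dU\,dV\prod_{j=1}^N(U\Sigma_jV)_{a_jb_j}=\frac{1}{N!}\,\epsilon_{a_1\dots a_N}\epsilon_{b_1\dots b_N}\,\mathcal D(\Sigma_1,\dots,\Sigma_N).
\]
This is contracted with $\prod_j(W_j)_{b_{j-1}a_j}$, where $b_0=b_N$. The cyclic shift of the indices $b_j$ produces a sign $(-1)^{N-1}$, so that
\begin{equation}\label{cyc}
\PP\,\tr(W_1\Sigma_1\cdots W_N\Sigma_N)=(-1)^{N-1}\,\mathcal D(W_1,\dots,W_N)\,\mathcal D(\Sigma_1,\dots,\Sigma_N).
\end{equation}
Through order $2N$ in the quark fields, with all four kinds of currents present, the chirally invariant $U_A(1)$ breaking action is therefore
\begin{align}
\Gamma_{\det}&=\frac{2N_c}{N}\int_{k_1,\dots,k_N}\mathcal K(k_1,\dots,k_N)\;
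\mathcal D\big(\Sigma(k_1,k_2),\dots,\Sigma(k_N,k_1)\big)+\mathrm{h.c.},\label{nonlocal}\\
\mathcal K(k_1,\dots,k_N)&=\frac1{N!}\sum_{\pi\in S_N}\prod_{j=1}^Nw_{\pi(j)}(k_j).\label{perm}
\end{align}
This is a non-local 't Hooft vertex. Its form factor is the permanent of the scalar parts of the quark propagators, and it vanishes if any one flavor is massless.

\section{The determinantal interaction to all orders}
\label{sec:all}

In this section the scalar and pseudoscalar currents are constant and $v^{R,L}=0$. The Dirac determinant in Eq.~\eqref{det} then gives the familiar expression
\begin{equation}\label{F}
\mathcal L=2N_c\int_kF(M+\Sigma),\qquad F(\Phi)=\ln\det(t+\Phi^\dagger\Phi),\qquad t=k^2 .
\end{equation}

Let $M$ and $\Sigma$ be, for the moment, arbitrary complex $N\times N$ matrices. Let $x_f$ and $y_f$ be the eigenvalues of $M^\dagger M$ and $\Sigma^\dagger\Sigma$. Introduce two independent sets of Feynman parameters $\alpha_f$ and $\beta_f$, each non-negative with unit sum, and write $\langle\cdots\rangle$ for the normalized uniform average over both. Define
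\begin{equation}\label{Z}
X=\sum_f\alpha_fx_f,\qquad Y=\sum_f\beta_fy_f,\qquad
Z=\frac12\left[t+X+Y+\sqrt{(t+X+Y)^2-4XY}\right].
\end{equation}
It is shown below that, for all $t>0$,
\begin{equation}\label{identity}
\int_{SU(N)^2}dU\,dV\;F(M+U\Sigma V)=F_0(M,\Sigma)+\frac2N\,\mathrm{Re}\left(\det M^\dagger\det\Sigma\right)\left\langle Z^{-N}\right\rangle .
\end{equation}
Here $F_0$ is the same average taken over $U(N)^2$, which is $U_A(1)$ invariant.

With Eq.~\eqref{dress}, this gives the main result:
\begin{equation}\label{main}
\PP\,\mathcal L=\mathcal L_{\rm sym}+(-1)^NK(\J)\left\{\det\left[\bpsi(1-\gamma_5)\psi\right]+\det\left[\bpsi(1+\gamma_5)\psi\right]\right\},
\end{equation}
\begin{equation}\label{K}
K(\J)=\frac{2^{N+1}N_c}{N}\int_kr^N\Big(\prod_fM_f\Big)\left\langle Z^{-N}\right\rangle .
\end{equation}
Now $x_f=M_f^2$, and the $y_f$ are the eigenvalues of $r^2\J^\dagger\J$. Both $\mathcal L_{\rm sym}=2N_c\int_kF_0$ and $K(\J)$ are invariant under $U(N)_L\times U(N)_R$. Operators $(\det\J)^Q f(\J^\dagger\J)$ with $Q\geq2$ are allowed by chiral symmetry, but they are absent at every order.

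\subsection{Derivation of the group integral}

Let $s_\lambda(A)$ be the Schur function of the eigenvalues of $A$, and let $h_n=s_{(n)}$. Two standard facts are used \cite{macdonald,GW}.
\begin{itemize}
\item[(a)] Under $\Sigma\to U\Sigma V$ with $U,V\in U(N)$, the polynomials in the entries of $\Sigma$ split into inequivalent irreducible spaces $\mathcal V_\lambda$, one for each partition $\lambda$ with at most $N$ rows. The space $\mathcal V_\lambda$ is spanned by the functions $s_\lambda(A\Sigma)$ as $A$ varies. Moreover $(\det\Sigma)^Q\mathcal V_\nu=\mathcal V_{\nu+(Q^N)}$, where $\nu+(Q^N)$ has $Q$ boxes added to each of the $N$ rows.
\item[(b)] A power sum contains only hook-shaped partitions:
\begin{equation}\label{hook}
\tr A^n=\sum_{j=0}^{\min(n,N)-1}(-1)^j\,s_{(n-j,1^j)}(A).
\end{equation}
\end{itemize}

\paragraph{Fourier components.}
Replace $\Sigma$ by $e^{i\theta/N}\Sigma$ on the left of Eq.~\eqref{identity}. The result is smooth and $2\pi$-periodic in $\theta$. Its Fourier coefficients are
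\begin{equation}\label{FQ}
F_Q(M,\Sigma)=\int_{U(N)^2}dU\,dV\,(\det UV)^{-Q}\,F(M+U\Sigma V),
\end{equation}
so the left side of Eq.~\eqref{identity} equals $\sum_QF_Q$. Since $F$ is real and $F(M+U\Sigma V)=F(\Sigma+U^\dagger MV^\dagger)$,
\begin{equation}\label{swap}
F_{-Q}(M,\Sigma)=\overline{F_Q(M,\Sigma)},\qquad F_Q(M,\Sigma)=\overline{F_Q(\Sigma,M)} .
\end{equation}

For $t>0$, each $F_Q$ is real analytic in $(M,\Sigma)$ everywhere. The same holds for $\langle Z^{-N}\rangle$. Indeed, the argument of the square root is at least $t^2$, and the average can be written with $X=|M\xi|^2$ and $Y=|\Sigma\xi'|^2$, where $\xi,\xi'$ are uniformly distributed unit vectors in $\mathbb C^N$. It is therefore enough to determine the Taylor series of each $F_Q$ around $M=\Sigma=0$.

\paragraph{Selection rule.}
Treat $\Sigma$ and $\Sigma^\dagger$ as independent variables. With $\Phi=M+\Sigma$,
\[
t+\Phi^\dagger\Phi=(t+\Phi^\dagger M)(1+A\Sigma),\qquad A=(t+\Phi^\dagger M)^{-1}\Phi^\dagger .
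\]
The matrix $A$ depends on $\Sigma^\dagger$ but not on $\Sigma$. By Eq.~\eqref{hook},
\begin{equation}
F(M+\Sigma)=\ln\det(t+\Phi^\dagger M)+\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\sum_j(-1)^j\,s_{(n-j,1^j)}(A\Sigma).
\end{equation}
After expansion in $\Sigma^\dagger$, every Taylor term thus lies in a sum of spaces $\mathcal V_\lambda\otimes\overline{\mathcal V}_\nu$ in which $\lambda$ is a hook or is empty. In other words, $\lambda_2\leq1$.

Take $Q\geq1$. By (a) and Schur's lemma, the average \eqref{FQ} annihilates $\mathcal V_\lambda\otimes\overline{\mathcal V}_\nu$ unless $\lambda=\nu+(Q^N)$. In that case its image is one-dimensional and is spanned by $(\det\Sigma)^Qs_\nu(\Sigma^\dagger\Sigma)$. Because $N\geq2$, the condition $\lambda_2=\nu_2+Q\leq1$ forces $Q=1$ and $\nu_2=0$. Hence
\begin{equation}\label{rule}
F_Q=0\quad\mbox{for }|Q|\geq2,\qquad F_1=\det\Sigma\sum_{n\geq0}a_n(M)\,h_n(\Sigma^\dagger\Sigma),
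\end{equation}
with coefficients $a_n(M)$ still to be found.

\paragraph{Reduction to two variables.}
By Eqs.~\eqref{swap} and \eqref{rule}, $F_1$ is also a series in the functions $\det M^\dagger\,h_m(M^\dagger M)$. Its part of degree $N+2m$ in $(M,M^\dagger)$ and degree $N+2n$ in $(\Sigma,\Sigma^\dagger)$ is then a constant times
\[
\det M^\dagger\,h_m(M^\dagger M)\,\det\Sigma\;h_n(\Sigma^\dagger\Sigma),
\]
and no other degrees occur. For exponents $\kappa_f$ with sum $m$, the Dirichlet integral is $\langle\prod_f\alpha_f^{\kappa_f}\rangle=(N-1)!\prod_f\kappa_f!/(m+N-1)!$. Together with the multinomial theorem it gives
\begin{equation}\label{moments}
\langle X^m\rangle=\binom{m+N-1}{m}^{-1}h_m(M^\dagger M),
\end{equation}
and likewise for $Y$. Therefore
\begin{equation}\label{cmn}
F_1=\det M^\dagger\det\Sigma\sum_{m,n\geq0}c_{mn}\,\langle X^mY^n\rangle ,
\end{equation}
where the $c_{mn}$ depend only on $t$ and $N$.

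\paragraph{The coefficients.}
All the $c_{mn}$ are fixed by the case $M=\mu\mathbf 1$, $\Sigma=s\mathbf 1$ with $\mu,s>0$, for which $X=\mu^2$ and $Y=s^2$. Put $\rho=\mu s/Z<1$ and $G=UV$. From Eq.~\eqref{Z}, $Z(1+\rho^2)=t+\mu^2+s^2$. It follows that
\[
F(\mu+sG)=\ln\det\left[Z(1+\rho G)(1+\rho G^\dagger)\right]
=N\ln Z+\sum_{n\geq1}\frac{(-1)^{n-1}\rho^n}{n}\left(\tr\,G^n+\tr\,G^{\dagger n}\right).
\]
Since $\det G=s_{(1^N)}(G)$, Eq.~\eqref{hook} and the orthogonality of characters give
\[
\int_{U(N)}dG\,(\det G)^{-1}\,\tr\,G^n=(-1)^{N-1}\delta_{nN}.
\]
The constant and the terms with $G^\dagger$ average to zero. Thus $F_1=\rho^N/N=(\mu s)^NZ^{-N}/N$.

Comparison with Eq.~\eqref{cmn} shows that the $c_{mn}$ are the Taylor coefficients of $Z^{-N}/N$ in $X$ and $Y$. Consequently
\[
F_1=\frac1N\det M^\dagger\det\Sigma\,\left\langle Z^{-N}\right\rangle
\]
for general matrices near the origin, and everywhere by analyticity. With Eqs.~\eqref{swap} and \eqref{rule}, this proves Eq.~\eqref{identity}.

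\subsection{A check and an extension}

Equation \eqref{identity} can be tested at an order where $\Sigma^\dagger$ enters. For $N=2$ and $M=\mu\mathbf 1$, the term of $F$ that is linear in $\Sigma^\dagger$ and cubic in $\Sigma$ is $t\mu^2\Delta^4\,\tr(\Sigma^\dagger\Sigma^3)$. For $SU(2)$ one has $\int dG\,G\Sigma G\Sigma=-\frac12(\det\Sigma)\mathbf 1$, so its projection is
\[
-\tfrac12\,t\mu^2\Delta^4\,\det\Sigma\;\tr\,\Sigma^\dagger\Sigma .
\]
Equation \eqref{identity} gives the same value, because $Z=t+\mu^2+t\Delta\,Y+O(Y^2)$ and $\langle Y\rangle=\frac12\tr\,\Sigma^\dagger\Sigma$.

The identity also applies in a fixed gluon field, if $M$ and $\Sigma$ are momentum independent. Each pair $\pm i\ell$ of non-zero Dirac eigenvalues contributes $F$ with $t=\ell^2$ to the logarithm of the determinant. The selection rule thus holds for the non-zero modes of each gluon configuration. For two degenerate flavors the leading coefficient is proportional to $\sum_\ell M^2/(\ell^2+M^2)^2$. This is the spectral sum for the susceptibility difference $\chi_\pi-\chi_\delta$, the usual lattice measure of $U_A(1)$ breaking \cite{ding}.

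\section{Some consequences}
\label{sec:cons}

From here on $r(k)\geq0$ is assumed, as is the case for the gluon propagator of Ref.~\cite{B24}. At $\J=0$ one has $Z=t+X$, and Feynman's formula reads $\langle(t+X)^{-N}\rangle=\prod_f(t+M_f^2)^{-1}$. The leading coupling constant is then
\begin{equation}\label{K0}
K(0)=\frac{2^{N+1}N_c}{N}\int_kr^N\prod_f\frac{M_f}{k^2+M_f^2},
\end{equation}
in agreement with the local limit of Eq.~\eqref{nonlocal}. For three degenerate flavors, Eq.~\eqref{Gs} gives
\begin{equation}\label{dict}
K(0)=-\left(G_{sb,s}+3\,G_{sb,ps}\right).
\end{equation}
This combination, rather than either coupling separately, is the quantity to compare with a 't Hooft coupling.

The higher orders are controlled for currents of any size. The function $Z$ is the larger root of $z^2-(t+X+Y)z+XY$, and this polynomial equals $-tY\leq0$ at $z=t+X$. Hence $t+X\leq Z\leq t+X+Y$. If $\|\J\|$ is the largest singular value of $\J$, Feynman's formula gives
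\begin{equation}\label{bounds}
\frac{2^{N+1}N_c}{N}\int_kr^N\prod_f\frac{M_f}{k^2+M_f^2+r^2\|\J\|^2}\;\leq\;K(\J)\;\leq\;K(0).
\end{equation}
The sum of all higher orders can reduce the coupling but cannot change its sign.

\subsection{The weight of the determinant}

Let $\mathcal L_{2N}$ be the local scalar-pseudoscalar interaction with $N$ currents. Define $\|\mathcal L_{2N}\|^2$ as the sum of the squares of the components of its symmetrized coupling tensor in the variables $J_S^i,J_{PS}^i$. This norm is invariant under $U(N)_L\times U(N)_R$. The determinantal term $\mathcal L_{\det}$, with coupling $K(0)$, is the orthogonal projection of $\mathcal L_{2N}$ on the 't Hooft operator, that is, its least-squares fit. It satisfies
\begin{equation}\label{share}
\frac{\|\mathcal L_{\det}\|^2}{\|\mathcal L_{2N}\|^2}\leq\binom{2N}{N+1}^{-1},
\end{equation}
which is $1/4$ for $N=2$ and $1/15$ for $N=3$.

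To derive this, pass to the variables $\J_{ab}$ and $\bar\J_{ab}$. Up to an overall factor, the norm comes from the scalar product in which monomials are orthogonal, with squared norm equal to the product of the factorials of their exponents. Different axial charges are orthogonal, and conjugate terms have equal norms. It is then enough to bound from below the norm of the $q=N$ part, which is proportional to
\[
E=\int_kr^N\tr(W\J)^N=\sum_{j=0}^{N-1}(-1)^jE_j,\qquad E_j=\int_kr^Ns_{(N-j,1^j)}(W\J).
\]
The terms $E_j$ are mutually orthogonal by (a), and $E_{N-1}$ is the determinantal one.

For a polynomial $f$ in $\J$, this scalar product obeys $(e^{\tr A\J},f)=f(A^\dagger)$. Also $e^{\tr A}=\sum_\lambda s_\lambda(A)/H_\lambda$, where $H_\lambda$ is the product of the hook lengths \cite{macdonald}. It follows that $(s_\lambda(A\J),s_\lambda(A'\J))=H_\lambda s_\lambda(A'A^\dagger)$. For $\lambda=(N-j,1^j)$,
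\[
\|E_j\|^2=H_\lambda\int_k\int_{k'}r(k)^Nr(k')^N\,s_\lambda\big(W(k)W(k')\big).
\]

The symmetric polynomial $s_\lambda(z_1,\dots,z_N)$ is a sum of $s_\lambda(\mathbf 1)$ monomials of degree $N$, counted with multiplicity. By symmetry their geometric mean is $z_1\cdots z_N$. For $z_f\geq0$ the inequality of arithmetic and geometric means then gives $s_\lambda(z)\geq s_\lambda(\mathbf 1)\,z_1\cdots z_N$. The hook-content formula \cite{macdonald} states that $H_\lambda s_\lambda(\mathbf 1)=\prod_{(a,b)\in\lambda}(N+b-a)$, which here equals $N!\binom{2N-1-j}{N}$. Therefore
\[
\|E_j\|^2\geq\binom{2N-1-j}{N}\,N!\left(\int_kr^N\det W\right)^2=\binom{2N-1-j}{N}\|E_{N-1}\|^2 .
\]
The binomial coefficients add up to $\binom{2N}{N+1}$, which proves Eq.~\eqref{share}.

The constant cannot be improved. For equal, constant, positive masses the inequalities for the $E_j$ are equalities. The terms containing both $\J$ and $\J^\dagger$ vanish at $k=0$, where $F=\ln\det\Phi+\ln\det\Phi^\dagger$. The bound is thus approached when $r$ is concentrated at $k^2\ll M^2$.

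The resemblance noted in Refs.~\cite{PB14,B24,B25} can be traced to the identity for $3\times3$ matrices
\[
\tr\J^3=3\det\J+\tfrac32\,\tr\J\;\tr\J^2-\tfrac12(\tr\J)^3 .
\]
For octet currents $\tr\J=0$, and the two flavor structures coincide. Axial rotations do not preserve this condition. For nonet currents, Eq.~\eqref{share} shows that at least $14/15$ of the squared norm is orthogonal to the 't Hooft operator, whatever the masses and the non-negative dressing.

\subsection{The NJL limit and high temperatures}

Take $N=3$, constant positive masses and $r=G_0$. The integral \eqref{K} then converges without a cutoff. Let $a=\max(X,Y)$ and $b=\min(X,Y)$. The change of variable $t=(Z-a)(Z-b)/Z$ gives
\[
\int_0^\infty\frac{t\,dt}{Z^3}=\int_a^\infty dZ\left[\frac1{Z^2}-\frac{a+b}{Z^3}+\frac{ab(a+b)}{Z^5}-\frac{a^2b^2}{Z^6}\right]
=\frac1{2a}-\frac b{4a^2}+\frac{b^2}{20a^3}.
\]
If $G_0\|\J\|\leq\min_fM_f$, then $a=X$ and $b=Y$ for all values of the Feynman parameters. With $\int_k=\int t\,dt/16\pi^2$ and Eq.~\eqref{moments},
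\begin{equation}\label{contact}
K(\J)=\frac{N_cG_0^3M_uM_dM_s}{6\pi^2}\left\{\langle X^{-1}\rangle-\frac{G_0^2}{6}\langle X^{-2}\rangle\,\tr\J^\dagger\J
+\frac{G_0^4}{120}\langle X^{-3}\rangle\left[(\tr\J^\dagger\J)^2+\tr(\J^\dagger\J\J^\dagger\J)\right]\right\}.
\end{equation}
In this limit the series terminates: only interactions with six, ten and fourteen quark fields remain.

For degenerate masses and $N_c=3$, $K(0)=G_0^3M/2\pi^2$. The values $G_0=10$~GeV$^{-2}$ and $M=0.391$~GeV of Ref.~\cite{B24} give $K(0)\simeq20$~GeV$^{-5}$. A cutoff can only lower this number, since the integrand is positive. The fit of Ref.~\cite{RKH}, $K\Lambda^5=12.36$ with $\Lambda=602.3$~MeV, corresponds to $156$~GeV$^{-5}$. The induced coupling has the same sign and is about eight times smaller.

At temperature $T$ one sets $t=\omega_n^2+\mathbf k^2$ with $\omega_n=(2n+1)\pi T$, and Eq.~\eqref{identity} applies to each mode. The relevant sum is
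\[
T\sum_n\int\frac{d^3k}{(2\pi)^3}\frac1{t^3}=T\sum_n\frac{1}{32\pi|\omega_n|^3}=\frac{7\zeta(3)}{128\pi^4T^2}.
\]
For three flavors with constant masses and $r\leq r_{\max}$, Eq.~\eqref{bounds} therefore gives
\begin{equation}\label{hot}
0\leq K(\J)\leq\frac{7\zeta(3)\,N_c\,r_{\max}^3}{24\pi^4}\;\frac{M_uM_dM_s}{T^2}
\end{equation}
to all orders in the currents. Once the effective masses have dropped to the current masses, the coupling is suppressed by $m_um_dm_s$. The free quark loop supplies no determinantal interaction in the chiral limit of the restored phase.

\section{Corresponding meson dynamics}
\label{sec:mesons}

The auxiliary fields of Ref.~\cite{B24} are proportional to the currents. The scalar and pseudoscalar nonets thus form a matrix $\varphi=c\,\J$, where $c$ is a flavor independent normalization constant. By Eq.~\eqref{main}, the chirally invariant $U_A(1)$ breaking part of the non-derivative meson Lagrangian is, for $N=3$,
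\begin{equation}\label{meson}
\mathcal L^{mes}_{\det}=-\frac{K(\varphi/c)}{8c^3}\left(\det\varphi+\det\varphi^\dagger\right).
\end{equation}
The coefficient of $(\det\varphi)^2+\mathrm{h.c.}$ is zero. The terms quadratic in the determinant that are studied in Refs.~\cite{PR,columbia} receive no $U_A(1)$ breaking contribution from this loop.

Equation \eqref{meson} does not imply a contribution to the $\eta'$ mass. Consider Eq.~\eqref{det} around any flavor diagonal mean field. The quark propagator remains diagonal, so the quadratic action couples a fluctuation $\delta B_{ab}$ only to $\delta B_{ba}$, with a kernel that depends only on the flavors $a$ and $b$. The flavor-blind tree level interaction has the same property. There are then no transitions among $\bar uu$, $\bar dd$ and $\bar ss$. This is the familiar Zweig rule for a single quark loop \cite{witten}.

It follows that the couplings $G_{03}$, $G_{08}$ and $G_{38}$ generated by the loop \cite{B24,BH26}, when kept together with the diagonal ones, describe ideal mixing. In the isospin limit the pseudoscalar state $(\bar uu+\bar dd)/\sqrt2$ has the same kernel as the pion, and hence the same mass.

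The decomposition \eqref{hook} shows how this is compatible with $K\neq0$. At sixth order
\begin{equation}
\tr(W\J)^3=s_{(3)}(W\J)-s_{(2,1)}(W\J)+\det(W\J),
\end{equation}
where the three terms belong to the multiplets $(10,\overline{10})$, $(8,8)$ and $(1,1)$. They contain the flavor mixing monomial $w_uw_dw_s\,\J_{uu}\J_{dd}\J_{ss}$ with coefficients $+1$, $-2$ and $+1$. The non-singlet interactions thus cancel the mixing produced by the determinant exactly. Absorbing the polarization terms into a refitted 't Hooft coupling, as suggested in Ref.~\cite{B24}, would remove this cancellation and produce a singlet mass that the loop does not contain.

\section{Summary}

The $U_A(1)$ breaking sixth order interactions from one loop vacuum polarization were obtained for arbitrary quark masses and momentum transfers, Eqs.~\eqref{G3}--\eqref{G1}. For every $N_f\geq2$, the leading interaction with the symmetry of the anomaly is a 't Hooft vertex with the form factor \eqref{perm}. For constant scalar and pseudoscalar currents all orders were summed in Eqs.~\eqref{main} and \eqref{K}, and only the first power of the determinant occurs.

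The resulting coupling contains the product of the quark masses. For a non-negative dressing it has a fixed sign and is bounded by its lowest order value. For three flavors the determinant accounts for at most $1/15$ of the squared norm of the local sixth order scalar-pseudoscalar couplings, and the remaining multiplets cancel its effect on flavor mixing.

These results concern one quark loop with classical background currents. Beyond order $2N_f$ in the quark fields, the selection rule has been established only for constant scalar and pseudoscalar currents. It is not claimed for higher order terms with derivatives or with vector and axial currents, nor for diagrams with several quark loops.

\end{document}
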